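\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dl}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\reg}{\ensuremath{\mathcal{ALCI}_{\mathrm{reg}}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\nm}[1]{\mathsf{#1}}
\newcommand{\isa}{\sqsubseteq}
\newcommand{\isas}{\sqsubseteq^{*}}

\title{The Exact Cost of Reasoning with Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reasoning with general axioms is \textsc{ExpTime}-complete in every description logic from \dl{ALC} to \dl{SHIQ}. We determine how much time it actually takes, and find that these logics fall into three different classes. On inputs of size $n$, the optimal deterministic running time is $2^{\Theta(n)}$ unless transitive roles are combined with role hierarchies. With both it is $n^{n/2\pm o(n)}$, and with inverse roles as well it is $2^{\Theta(n^2)}$. For \dl{ALC} it is $2^n$ up to a polynomial factor, and for propositional dynamic logic it is $2^{n\pm o(n)}$. The lower bounds need no complexity assumption and apply to arbitrary programs for random-access machines. They hold for Horn terminologies, and also for terminologies in which every axiom has been absorbed. It follows that the quadratic encoding of transitivity for \dl{SHIQ} is optimal, and that no polynomial-time absorption procedure is best, or even close to best, on all inputs.
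\end{abstract}

\section{MOTIVATION}

The central task of a Description Logic (DL) system is to decide whether a concept is satisfiable with respect to a terminology, or TBox. Modal logicians know the same task as reasoning with global assumptions. A naive treatment of the axioms is impractical, so systems such as FaCT rely on \emph{absorption}, which rewrites axioms so that they can be applied on demand~\cite{Hor98}. Horrocks and Tobies~\cite{HT00} gave conditions under which this is correct, and asked for a procedure that finds the best absorption. Behind their question lies a more basic one: how fast can reasoning with axioms be made, by absorption or by any other means?

The known answer is coarse. The problem is \textsc{ExpTime}-complete for \dl{ALC}~\cite{Sch91}. It remains so when transitive roles, role hierarchies, inverse roles and number restrictions are added to give \dl{SHIQ}~\cite{Tob01}, and also for many Horn fragments~\cite{KRH13}. The method of Fischer and Ladner~\cite{FL79} yields a lower bound $c^n$ for some unspecified $c>1$. Pratt's elimination method~\cite{Pra79} yields the upper bound $2^{O(n)}$ for propositional dynamic logic (PDL), and so for \dl{ALC}. When transitive roles meet role hierarchies, the standard procedures consider a concept $\forall T.C$ for each restriction $\forall S.C$ and each transitive sub-role $T$ of $S$~\cite{HST99}, which makes the exponent at least quadratic. These results do not tell us whether \dl{ALC} can be decided in time $1.01^n$, or whether \dl{SHIQ} is really harder than \dl{ALC}.

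In this paper we prove the following bounds. The size $n$ is the number of symbols in the input, and logarithms are binary.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Logics & Time required & Time sufficient\\
\hline
\dl{ALC}, \dl{ALCI}, \dl{ALCH}, \dl{S}, \dl{SI} & $2^n/n^{O(1)}$ & $2^n\cdot n^{O(1)}$\\
PDL, with or without converse & $2^n/n^{O(1)}$ & $2^{n+o(n)}$\\
from \dl{ALC} to \dl{ALCHIQ} or \dl{SIQ} & $2^n/n^{O(1)}$ & $2^{O(n)}$\\
from \dl{SH} to \dl{SHQ} & $2^{\frac12 n\log n-O(n\log\log n)}$ & $2^{\frac12 n\log n+O(n)}$\\
from \dl{SHI} to \dl{SHIQ} & $2^{\Omega(n^2)}$ & $2^{O(n^2)}$\\
\hline
\end{tabular}
\end{center}

The fourth row contains \dl{SHF}, the logic of the original FaCT system. The fifth contains \dl{SHIF}, which underlies OWL Lite. Both are strictly harder than PDL, although PDL has a transitive closure operator and they have only transitive roles. The three classes remain distinct if the input is measured in bits.

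The explanation lies in how much rewritable memory a TBox can force a tableau to carry along a branch. In \dl{ALC} a universal restriction stores one bit. In \dl{SH} it also remembers which of its transitive sub-roles have been uninterrupted since it was asserted. These sets of roles are nested, so the restriction stores about $\log n$ bits. In \dl{SHI} restrictions can also arrive from side branches, the sets need not be nested, and a restriction stores $\Theta(n)$ bits. We show that $k$ bits of such memory suffice to simulate $2^k$ steps of a random-access machine, with no loss in the exponent.

Several ingredients come from earlier work. The link between alternating space and deterministic time is due to Chandra, Kozen and Stockmeyer~\cite{CKS81}; their simulation loses a constant factor in the exponent. To avoid this loss we follow the simulation of random access by cyclic circuits due to Heath, Kolesnikov and Ostrovsky~\cite{HKO23} and Heath~\cite{Hea23}. Read-once memory and the routing of requests by address bits are their ideas. What we need in addition is that the result can be checked by editing a single address in place. Balasubramanian and Majumdar~\cite{BM26} recently used circuits with this property to prove unconditional lower bounds for pushdown reachability on multitape Turing machines. The interaction of transitivity, hierarchies and inverses is known to raise the complexity class when role conjunctions are available~\cite{GK08}, and transitivity with hierarchies does so for conjunctive queries~\cite{ELOS09}. To our knowledge, neither the exact base for \dl{ALC} and PDL nor the separation of the three classes has been established before.

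\section{PRELIMINARIES}

We first fix the logics, the measure of size and the machine model. The semantics is the usual one~\cite{HST99}.

\begin{definition}[Instance, Size]
Concepts of \dl{ALC} are built from concept names, $\top$ and $\bot$ using $\neg,\sqcap,\sqcup,\exists R.C$ and $\forall R.C$. A \emph{TBox} is a finite set of axioms $C\isa D$; an equality abbreviates two inclusions. We consider four extensions: transitivity axioms $\nm{Trans}(R)$ in the TBox (\dl{S} is \dl{ALC} with these), role inclusions $R\isa S$ in the TBox (\dl{H}), inverse roles $R^-$ (\dl{I}), and number restrictions $({\geq}k\,R.C)$ with $k\geq1$ and $({\leq}k\,R.C)$ with $k\ge0$ (\dl{Q}).

An \emph{instance} is a pair $(C_0,\cT)$. It is \emph{satisfiable} if $C_0$ is non-empty in some model of $\cT$. In its \emph{size}, each occurrence of a concept name, of $\top,\bot,\neg,\sqcap,\sqcup,\isa$, or of a prefix $\exists R.$ or $\forall R.$ counts one. The prefix of a number restriction counts one plus the number of binary digits of $k$. A role inclusion counts three in total, and a transitivity axiom counts two.
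\end{definition}

Thus $\forall R.$ is one symbol, like $\Box$ in modal logic. We write $\isas$ for the least preorder on roles that contains the role inclusions and is closed under inverting both sides. A role is \emph{transitive} if it or its inverse is declared to be. As usual, a role $R$ in a number restriction must be \emph{simple}: no transitive $T$ has $T\isas R$. Functional roles (\dl{F}) and unqualified number restrictions are special cases of \dl{Q}.

The logic \reg, which is PDL with converse, extends \dl{ALCI} by allowing regular expressions over roles and tests $C?$ in quantifier prefixes. Such a prefix counts as the number of symbols in its expression.

A TBox is \emph{Horn} for our purposes if the left-hand sides of its concept axioms use only concept names, $\sqcap$ and $\exists$, and the right-hand sides use neither $\neg$, $\sqcup$ nor number restrictions.

A \emph{program} is a deterministic word RAM. It has finitely many registers and a memory addressed by words. Loads, stores, conditional jumps, arithmetic, shifts and bitwise operations take one step each. On instances of size $n$ words have $n^3$ bits, which is enough to address all the memory our algorithms use. Any larger fixed polynomial would change only the hidden constants, and shorter words are easily simulated. We disregard finitely many small values of $n$ throughout.

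\begin{definition}[Required Time]
A logic \emph{requires time} $f(n)$ if the following holds for every program $M$ that decides satisfiability in it. For every sufficiently large $n$ there is an unsatisfiable instance of size $n$ on which $M$ takes at least $f(n)$ steps, and this instance can be computed from $n$ in time polynomial in $n$.
\end{definition}

Constants hidden in $f$ will never depend on $M$.

\section{DECISION PROCEDURES}\label{sec:upper}

All our upper bounds refine elimination in the style of Pratt~\cite{Pra79}. We begin with a variant of the usual tableau characterisation of satisfiability~\cite{HST99}.

Let $(C_0,\cT)$ be a \dl{SHIQ} instance of size $n$ with $r$ transitive role names. Replace each concept axiom $C\isa D$ by the \emph{global concept} $\neg C\sqcup D$, and push all negations inwards. In doing so, write $[k\,R].C$ for $({\leq}k\,R.\neg C)$, and regard $C$ as its argument. With literals as leaves, the syntax trees of $C_0$ and the global concepts then have at most $n-2r$ nodes in total. Let $\nm{sub}$ be the set of concepts at these nodes. A \emph{box} is a member of $\nm{sub}$ of the form $\forall S.C$.

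A \emph{type} is a set $t\subseteq\nm{sub}$ that contains the global concepts, contains neither $\bot$ nor a pair $A,\neg A$, and contains both conjuncts of each of its conjunctions and some disjunct of each of its disjunctions. There are at most $2^n$ types.

\begin{definition}[Tableau]
Consider a finitely branching tree in which each node $x$ has a type $t(x)$, and each non-root node has a set $\rho(x)$ of roles, closed upwards under $\isas$. The roles are those of the instance and their inverses. In an instance without inverses, only role names are allowed. A node $y$ is an \emph{$R$-neighbour} of $x$ if it is a child with $R\in\rho(y)$, or if it is the parent and $R^-\in\rho(x)$. The tree is a \emph{tableau} if the root contains $C_0$ and every node $x$ satisfies the following.
\begin{itemize}
\item[(T1)] If $t(x)$ contains $\exists R.C$ or $({\geq}k\,R.C)$, then at least one, respectively at least $k$, $R$-neighbours contain $C$. If it contains $[k\,R].C$, then at most $k$ of its $R$-neighbours lack $C$.
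\item[(T2)] If $\forall S.C\in t(x)$, then every $S$-neighbour contains $C$.
\item[(T3)] If $\forall S.C\in t(x)$ and $T\isas S$ is transitive, then every node reached from $x$ by one or more $T$-neighbour steps contains $C$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:tableau}
An instance is satisfiable iff it has a tableau.
\end{lemma}

\begin{proof}
Given a tableau, let $N_R$ be its $R$-neighbour relation. Interpret $S$ as the union of $N_S$ and the transitive closures $N_T^+$ for all transitive $T\isas S$. This satisfies the role axioms, and it interprets a simple role $R$ as $N_R$. Interpret each concept name as the set of nodes containing it. By induction on $C$, every node containing $C$ is an instance of $C$.

Conversely, take a model with $d_0\in C_0^\I$. For each element fix a finite set of witnesses for the existential and at-least restrictions of $\nm{sub}$ that it satisfies. The nodes are sequences $d_0\dots d_i$. The children of a node extend it by the witnesses of $d_i$, omitting $d_{i-1}$ if the instance has inverses. Let $t$ be the set of concepts of $\nm{sub}$ true at $d_i$, and let $\rho$ be the set of allowed roles containing $(d_{i-1},d_i)$. For each role $R$ used in a restriction, distinct $R$-neighbours stand for distinct $R$-successors of $d_i$, and all chosen witnesses are represented. So (T1)--(T3) are inherited from the model.
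\end{proof}

For the simplest logics, we only have to avoid enumerating pairs of types. The argument is elementary and may be folklore.

\begin{theorem}\label{thm:alc}
Satisfiability in \dl{SI} and in \dl{ALCH} can be decided in time $2^n n^{O(1)}$.
\end{theorem}

\begin{proof}
Say that $t$ \emph{accepts} the box $\alpha=\forall S.C$ if $C\in t$ and, in case $S$ is transitive, $\alpha\in t$. For a role $R$, call $\alpha$ \emph{forward} if $R\isas S$ and \emph{backward} if $R^-\isas S$. In these two logics no box is both. Put
\begin{align*}
\nm{need}_R(t)&=\{\text{forward }\alpha\in t\}\cup\{\text{backward }\alpha\text{ not accepted by }t\},\\
\nm{offer}_R(t')&=\{\text{forward }\alpha\text{ accepted by }t'\}\cup\{\text{backward }\alpha\notin t'\}.
\end{align*}
Then $\nm{need}_R(t)\subseteq\nm{offer}_R(t')$ says that $t'$ accepts the forward boxes of $t$ and $t$ accepts the backward boxes of $t'$. Call a set of types \emph{closed} if, for each of its members $t$ and each $\exists R.C\in t$, it has a member $t'\ni C$ satisfying this inclusion. The types realised in a model form a closed set. A closed set with a member containing $C_0$ unfolds into a tableau.

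It remains to find the greatest closed set. For each $E=\exists R.C$ in $\nm{sub}$, each set $X$ of boxes and each type $t\ni E$, take the propositional Horn clauses
\begin{align*}
\nm{none}(E,X)&\leftarrow\bigwedge_{\alpha\notin X}\nm{none}(E,X\cup\{\alpha\})\ \wedge\bigwedge_{t'\ni C,\ \nm{offer}_R(t')=X}\nm{del}(t'),\\
\nm{del}(t)&\leftarrow\nm{none}(E,\nm{need}_R(t)).
\end{align*}
In the least model, $\nm{none}(E,X)$ holds iff all $t'\ni C$ with $X\subseteq\nm{offer}_R(t')$ are deleted. Hence the undeleted types form the greatest closed set. The clauses have total size $2^nn^{O(1)}$, and their least model can be found in linear time~\cite{DG84}.
\end{proof}

For PDL we combine this idea with a result on dynamic graphs~\cite[Corollary~1.9]{BCK24}: in a directed graph with $m$ edges that undergoes edge deletions, the set of vertices reachable from a fixed vertex can be maintained explicitly and deterministically in total time $m^{1+o(1)}$.

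\begin{theorem}\label{thm:pdl}
Satisfiability in \reg\ can be decided in time $2^{n+o(n)}$.
\end{theorem}

\begin{proof}
Write $\forall E.C$ as $\neg\exists E.\neg C$. For each occurrence of a concept $\exists E.C$, take the usual automaton for $E$. It has $\varepsilon$-transitions, test transitions, and one \emph{role transition} for each occurrence of a role in $E$ outside tests. Let $\langle q\rangle$ say that some path matches a run from $q$ to the final state and ends in $C$.

A \emph{valuation} $v$ assigns truth values to the concept names and to the role transitions, where $e=(q,R,q')$ stands for $\exists R.\langle q'\rangle$. There are at most $2^n$ valuations. Extend $v$ bottom-up to all subconcepts and states as follows. The statement $\langle q\rangle$ is true if $\varepsilon$-transitions and true tests lead from $q$ either to the source of a true role transition, or to the final state with $C$ true. The concept $\exists E.C$ has the value of its initial state. Keep the valuations that satisfy the axioms.

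Let $\nm{need}_R(v)$ consist of the $R$-transitions false in $v$ and the $R^-$-transitions whose target is true in $v$. Let $\nm{offer}_R(v')$ consist of the $R$-transitions whose target is false in $v'$ and the $R^-$-transitions true in $v'$. Write $v\to_R v'$ if the first set is contained in the second. Then $\to_{R^-}$ is the converse of $\to_R$.

Build a graph with a sink and the following edges. Join $(v,q)$ to $(v,q')$ along $\varepsilon$-transitions and true tests. Join $(v,q)$ to the sink if $q$ is final and $C$ is true. For $e=(q,R,q')$, add the edges
\[
(v,q)\to(v,e)\to(e,\nm{need}_R(v)),\qquad (e,X)\to(e,X\cup\{f\}),\qquad (e,\nm{offer}_R(v'))\to(v',q'),
\]
for all $v$ in which $e$ is true, all $v'$, all sets $X$ of role transitions and all role transitions $f$. Whenever a vertex $(v,e)$ cannot reach the sink, delete $v$ with all its vertices. The graph has $2^nn^{O(1)}$ edges, so the cited result, applied to the reversed graph, gives the time bound.

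Valuations realised in a model are never deleted, because witnessing paths in the model give paths to the sink. Conversely, interpret $R$ as $\to_R$ on the surviving valuations. By induction on concepts, $\langle q\rangle$ is true in $v$ iff it holds at $v$ in this interpretation. Indeed, if it is true, then $(v,q)$ reaches the sink, and this supplies a witnessing path. If it holds, then it is true by induction on the length of a witnessing path and the definition of $\to_R$. So the instance is satisfiable iff $C_0$ is true in a surviving valuation.
\end{proof}

We now turn to the remaining logics. Without inverses, the boxes that are pending at a node are determined by the order in which certain events last occurred. This resembles the latest appearance records of~\cite{GH82}.

\begin{theorem}\label{thm:shiq}
Satisfiability can be decided in time $2^{O(n)}$ for \dl{ALCHIQ} and \dl{SIQ}, in time $n^{n/2}\,2^{O(n)}$ for \dl{SHQ}, and in time $2^{O(n^2)}$ for \dl{SHIQ}.
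\end{theorem}

\begin{proof}
Call $(T,\alpha)$ a \emph{pair} if $\alpha=\forall S.C$ is a box and $T\isas S$ is transitive. Let $\pi$ be the number of pairs. Then $\pi=O(n^2)$, and $\pi\leq n$ if there are no role inclusions or no transitive roles. Condition (T3) holds iff the nodes can be given sets $P(x)$ of pairs such that:
\begin{itemize}
\item[(P1)] $P(x)$ contains every pair $(T,\alpha)$ with $\alpha\in t(x)$;
\item[(P2)] if $(T,\forall S.C)\in P(x)$ and $y$ is a $T$-neighbour of $x$, then $(T,\forall S.C)\in P(y)$ and $C\in t(y)$.
\end{itemize}
For the forward direction, put $(T,\alpha)$ into $P(x)$ if $x$ is reached from a node containing $\alpha$ by zero or more $T$-neighbour steps. The other direction is immediate.

A \emph{context} is a tuple $(t^-,\rho,t,P)$ satisfying (P1). It describes a node together with the type $t^-$ of its parent. It is a \emph{root context} if $\rho=\emptyset$ and $C_0\in t$. Its \emph{successors} are the contexts $(t,\rho',t',P')$ for which (T2) and (P2) hold across the new edge in both directions. Delete a context if no finite list of undeleted successors, with repetitions allowed, can serve as its children so that (T1) holds. Repeat until nothing changes. The contexts of a tableau are never deleted, and a surviving root context unfolds into a tableau.

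Each neighbour adds $0$ or $1$ to each of the counts in (T1). A count that is compared with $k$ can be truncated at $k+1$, taking $k=1$ for an existential restriction. As the digits of the numbers contribute to $n$, there are $2^{O(n)}$ vectors of truncated counts. So the deletion test is a reachability problem on these vectors, and it takes time $2^{O(n)}$ times the number of successors. There are $2^{O(n+\pi)}$ contexts. This proves the first and the last bound.

Now suppose that there are no inverses. Then (P2) propagates only downwards, so we may always take the least sets $P$. At the root this is the set demanded by (P1), and at a successor it is
\[
P'=\{(T,\alpha)\in P\mid T\in\rho'\}\cup\{\text{pairs }(T,\alpha)\mid\alpha\in t'\}.
\]
Generate only the contexts reachable from root contexts in this way. Each has $2^{O(n)}$ successors, and it needs to be tested again only when one of them is deleted. The running time is therefore $2^{O(n)}$ times the number of reachable contexts.

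Consider the context at the end of a path $x_0,\dots,x_h$. Let $\kappa(T)$ be the last $i\geq1$ with $T\notin\rho(x_i)$, or $0$ if there is none. Let $\lambda(\alpha)$ be the last $i$ with $\alpha\in t(x_i)$, or $-1$ if there is none. A pair $(T,\alpha)$ is in $P$ iff $\kappa(T)\leq\lambda(\alpha)$. So, if the $r$ transitive roles are ordered by $\kappa$, the pairs of $P$ with a given box are described by an initial segment of this order.

Call a box \emph{active} if it occurs in $P$ but not in $t$. Only active boxes need a segment to be specified. If $\forall S.C$ is active, one of its pairs has crossed the last edge, so $C\in t$ by (P2), and $C$ is not an active box. Choose for each active box one occurrence in the syntax trees, together with the child of that occurrence. All these nodes are distinct, so there are at most $n/2-r$ active boxes. For given $t$, the number of possible sets $P$ is thus at most
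\[
r!\cdot 2^n\cdot(r+1)^{n/2-r}\leq 2^n\,n^{n/2}.\qedhere
\]
\end{proof}

\section{SIMULATING RANDOM ACCESS}\label{sec:ram}

Our TBoxes will provide a memory that can be written, but that can only be tested for lower bounds on its contents. In this section we show that such a memory is enough.

\begin{definition}[Memory Machine]
A \emph{memory machine} is an alternating one-tape Turing machine with a separate memory of $m$ cells. Each cell holds a number below $2^b$, initially $0$. Existential and universal states have two successors. Two further kinds of state take arguments $j,v$ from a fixed field at the start of the tape. A \emph{write} state sets cell $j$ to $v$ and continues. A \emph{test} state, for $v\geq1$, halts and accepts iff cell $j$ holds at least $v$. Acceptance of an input means that there is a finite accepting computation tree.

The inputs are \emph{parameter words} $y=(n,m,b,z)$, with the numbers in binary, where $2^b\leq n$, $mb\leq n^2$, and $z$ is a bit string of length at most $\log n$.
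\end{definition}

\begin{theorem}\label{thm:sim}
For every program $U$ there is a memory machine $A$ with the following properties. On every parameter word $y$, it uses $O(\log n)$ tape cells, with a constant depending only on $U$. It accepts $y$ iff $U$, run on $y$ with word length $w=2n^3$, accepts within $2^{mb}$ steps.
\end{theorem}

The proof has three steps. We make the computation read each stored item at most once, describe it by local rules, and let $A$ verify derivations from these rules. The first two steps adapt~\cite{HKO23,Hea23}.

\begin{lemma}\label{lem:once}
There are $K=mb+O(\log n)$, a word $s_0$ of length $n^{O(1)}$, and functions $\nm{addr}$ and $\delta$, all computable in time $n^{O(1)}$ given $y$, with the following properties. Put $N=2^{K-1}$, and let $s_x$ be the all-zero word for $N\leq x<2N$. Define
\[
a_t=\nm{addr}(s_t)\quad(t<N),\qquad s_{t+1}=\delta(s_t,s_{a_t})\quad(t<N-1).
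\]
Then all $s_t$ have the same length, $a_t\leq t$ or $a_t=N+t$, the $a_t$ are pairwise distinct, and the first bit of $s_{N-1}$ is $1$ iff $U$ accepts within $2^{mb}$ steps.
\end{lemma}

\begin{proof}
The word $s_t$ holds $t$, a step counter for $U$, the registers and program counter of $U$, some working space, and a field for one tree node. The memory of $U$ is a binary tree of depth $w$ with words at its leaves. Every node is stored in the node field of some $s_t$ and is referred to by $t$. An inner node holds references to its children, with a null reference for a subtree that is still untouched. The current word holds a reference to the root.

To perform a load or store, request the nodes on the path to the addressed leaf, one per step, and copy them into the working space. Create any that are missing. Then emit new copies of these nodes, one per step, from the leaf upwards, with contents and references updated. The old copies are unreachable from the new root, so they are never requested again. Steps that need no node use $a_t=N+t$.

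One step of $U$ takes $O(w)$ steps, so $K=mb+O(\log w)$ is enough. When $U$ halts or its time is up, record the result in the first bit and idle.
\end{proof}

We identify numbers below $2^K$ with strings of $K$ bits; bit $h$ is the coefficient of $2^h$. For $0\leq d\leq K$ and $t<N$, let $u$ be the number formed by the $d$ leading bits of $a_t$. Let $i$ count the $t'<t$ for which $a_{t'}$ has the same $d$ leading bits. As the addresses are distinct, $i<2^{K-d}$. Put
\[
x_d(t)=u\,2^{K-d}+i .
\]
Then $x_d$ is injective, $x_0(t)=t$ and $x_K(t)=a_t$. We move request $t$ from $x_d(t)$ to $x_{d+1}(t)$ one bit at a time. For $d<K$ and $0\leq h\leq K$, let $x_{d,h}(t)$ take its $h$ lowest bits from $x_{d+1}(t)$ and its other bits from $x_d(t)$. Let $\beta_d(a)$ be the $(d+1)$st leading bit of $a$.

\begin{lemma}\label{lem:route}
For fixed $d$ and $h$, the map $t\mapsto(\beta_d(a_t),x_{d,h}(t))$ is injective.
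\end{lemma}

\begin{proof}
Suppose that $t<t'$ have the same image. The $d$ leading bits of $x_{d,h}(t)$ are those of $a_t$, so $a_t$ and $a_{t'}$ share $d+1$ leading bits. Hence
\[
0<x_{d+1}(t')-x_{d+1}(t)\leq x_d(t')-x_d(t)<2^h .
\]
The middle inequality compares the numbers of requests in $[t,t')$ that have the common prefixes of length $d+1$ and $d$. The last holds because $x_d(t)$ and $x_d(t')$ differ only in their $h$ lowest bits. But $x_{d+1}(t)$ and $x_{d+1}(t')$ agree in their $h$ lowest bits, a contradiction.
\end{proof}

A \emph{place} consists of a label and an index $x<2^K$. The labels are $\nm{St}$, $\nm{Req}_d$ for $d\leq K$, and $\nm{Cnt}_d$ and $\nm{Hop}_{d,\beta,h}$ for $d<K$, $\beta\in\{0,1\}$, $h\leq K$. Every $\nm{Req}$ or $\nm{Hop}$ place $\nu$ also has a companion $\overline\nu$, with the same index, which carries the answer. The following rules derive facts of the form ``place $=$ word''. All words are padded to a common length $n^{O(1)}$.
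\begin{enumerate}
\item $\nm{St}[0]=s_0$, and $\nm{St}[x]$ is the all-zero word for $x\geq N$.
\item If $x<N$ and $\nm{St}[x]=s$, then $\nm{Req}_0[x]=\nm{addr}(s)$.
\item If $2^{K-d}$ divides $x$, then $\nm{Cnt}_d[x]=(0,0)$. Otherwise, if $\nm{Req}_d[x-1]=a$ and $\nm{Cnt}_d[x-1]=(c_0,c_1)$, then $\nm{Cnt}_d[x]$ is this pair with $c_{\beta_d(a)}$ increased by one.
\item If $\nm{Req}_d[x]=a$ and $\nm{Cnt}_d[x]=(c_0,c_1)$, then $\nm{Hop}_{d,\beta,0}[x]=(a,\,u\,2^{K-d-1}+c_\beta)$, where $\beta=\beta_d(a)$ and $u$ consists of the $d+1$ leading bits of $a$.
\item If $\nm{Hop}_{d,\beta,h}[x]=(a,x^*)$ and $h<K$, then $\nm{Hop}_{d,\beta,h+1}[x']=(a,x^*)$, where $x'$ is $x$ with bit $h$ replaced by bit $h$ of $x^*$.
\item If $\nm{Hop}_{d,\beta,K}[x]=(a,x^*)$, then $\nm{Req}_{d+1}[x]=a$.
\item If $\nm{St}[x]=s$, then $\overline{\nm{Req}}_K[x]=s$.
\item If the premises of Rule 4, 5 or 6 hold, with the first premise at $\nu$ and the conclusion at $\nu'$, and if $\overline{\nu'}=s$, then $\overline\nu=s$.
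\item If $0<x<N$, $\nm{St}[x-1]=s$ and $\overline{\nm{Req}}_0[x-1]=s'$, then $\nm{St}[x]=\delta(s,s')$.
\end{enumerate}

\begin{lemma}\label{lem:rules}
At most one word is derivable at each place, and $\nm{St}[t]=s_t$ is derivable for every $t<N$.
\end{lemma}

\begin{proof}
Consider the following intended facts.
\begin{itemize}
\item $\nm{St}[x]=\overline{\nm{Req}}_K[x]=s_x$ for every $x$.
\item $\nm{Req}_d[x_d(t)]=a_t$ and $\nm{Hop}_{d,\beta_d(a_t),h}[x_{d,h}(t)]=(a_t,x_{d+1}(t))$. The companions of these places hold $s_{a_t}$.
\item $\nm{Cnt}_d[u\,2^{K-d}+i]$, for $i<2^{K-d}$, counts the values $0$ and $1$ of $\beta_d$ among the first $i$ requests with prefix $u$, provided that there are at least $i$ such requests.
\end{itemize}
By Lemma~\ref{lem:route}, the injectivity of $x_d$, and $x_K(t)=a_t$, these facts give each place at most one word. Each rule takes intended premises to an intended conclusion. This proves the first claim.

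For the second, suppose that $\nm{St}[0],\dots,\nm{St}[t]$ and the $\nm{Req}$ facts of all requests before $t$ have been derived. Rule 3 derives each $\nm{Cnt}_d[x_d(t)]$ from earlier requests alone. So Rules 2 and 4--6 carry request $t$ to $\nm{Req}_K[a_t]$. Since $a_t\leq t$ or $a_t\geq N$, the fact at $\nm{St}[a_t]$ is available. Rules 7 and 8 carry it back, and Rule 9 gives $\nm{St}[t+1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
First we show that $A$ can read its memory exactly, using the idea of Berger codes~\cite{Ber61}. It keeps the sum of all cells on its tape. To read cell $j$, it guesses a value $v$ and branches universally. One branch continues with $v$. The other runs through the cells, guessing a value $v_i$ for each, with $v_j=v$. It spawns a universal branch that tests $(i,v_i)$ whenever $v_i\geq1$, and it checks that the $v_i$ add up to the stored sum. All these checks succeed iff every guess is exact. Reading a cell before writing it keeps the sum up to date. Thus $A$ can maintain a register of $K$ bits, of which $mb$ are in the memory and $O(\log n)$ are on the tape. It can read and flip any bit, and hence decrement the register.

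The machine verifies \emph{claims} of the form ``a word is derivable at this place, and its $i$th bit is $e$''. The index $x$ of the place is in the register. The label, $i$ and $e$ take $O(\log n)$ bits of tape. The initial claim is that the first bit at $\nm{St}[N-1]$ is $1$.

Every rule has at most three premises. The index of each is $x$, or $x-1$, or $x$ with one bit flipped. So $O(\log n)$ bits describe a rule and the places of its premises relative to $x$. To verify a claim, $A$ guesses such a description and branches universally into the following checks.
\begin{enumerate}
\item[(i)] For each premise, it changes the register accordingly, guesses the first bit at that place, and verifies this new claim.
\item[(ii)] It checks that the rule applies and yields the claimed bit. This is decided by a fixed deterministic one-tape Turing machine in time $n^{O(1)}$, given $y$, the claim, the description, $x$, and the words at the premises. As in~\cite{CKS81}, $A$ verifies an entry of the time--space diagram of that machine by guessing three entries of the preceding row and verifying them on separate universal branches. This takes $O(\log n)$ tape. An entry in the first row concerns at most one input symbol. Either this symbol is available from the tape or the register, or it is a bit of a premise word. In the latter case $A$ changes the register, discards its other working data, and verifies the corresponding claim.
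\end{enumerate}

Every true claim is accepted, by induction on its derivation. Conversely, every accepted claim is true, by induction on the accepting tree. Indeed, (i) ensures that words are derivable at all the premises. By Lemma~\ref{lem:rules} these words are unique, so all branches of (ii) refer to one and the same input, and the rule does yield the claimed bit. Lemmas~\ref{lem:once} and~\ref{lem:rules} complete the proof.
\end{proof}

\section{TERMINOLOGIES AS MEMORY}\label{sec:memory}

We now encode memory machines in TBoxes. Each TBox has a small part that controls the computation and a large part that stores the memory. Fix a role name $R$ and concept names $D_0,D_1,V$. The names $D_0,D_1$ mark the two successors of a configuration, and $V$ reports a successful test.

\begin{definition}[Device]
A \emph{device} consists of a TBox $\cD$, a set of concept names called \emph{signals}, a set $\Gamma$ of sets of signals called \emph{commands}, and a language $L\subseteq\Gamma^+$. An element \emph{satisfies} a command if it belongs to all its signals. We require:
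\begin{itemize}
\item[(D1)] Every model $\I$ of $\cD$ has relations $R_\gamma\subseteq R^\I$, for $\gamma\in\Gamma$, with two properties. Each element satisfying $\gamma$ has an $R_\gamma$-successor in $D_0$ and one in $D_1$. If $\gamma_0\dots\gamma_h\in L$, each $x_i$ satisfies $\gamma_i$, and $(x_i,x_{i+1})\in R_{\gamma_i}$ for $i<h$, then $x_h\in V^\I$.
\item[(D2)] For every labelling of the tree $\{0,1\}^*$ with commands, $\cD$ has a model whose domain contains the tree, as follows. The role $R$ is the child relation, and $D_d$ is the set of words ending in $d$. A signal holds exactly at the nodes whose command contains it. The name $V$ holds exactly at the nodes for which the sequence of commands from the root, including their own, is in $L$.
\end{itemize}
\end{definition}

\begin{definition}[Controller]
A \emph{controller} for a device is a Boolean circuit with an initial state. From a state, which is a bit string, it computes two successor states, a command (one bit per signal), and flags $\nm{Acc},\nm{Test},\nm{Or},\nm{And}$. It thereby labels $\{0,1\}^*$ with states, commands and flags. The \emph{winning} nodes form the least set containing each node that has $\nm{Acc}$, or has $\nm{Test}$ and a command sequence in $L$, or has $\nm{Or}$ and a winning child, or has $\nm{And}$ and two winning children.
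\end{definition}

\begin{lemma}\label{lem:control}
From a controller with $g$ gates, counting inputs and outputs, one can compute in polynomial time a Horn \dl{ALC} TBox $\mathcal C$ of size $O(g)$ such that $\nm{Start}$ is unsatisfiable with respect to $\mathcal C\cup\cD$ iff the root is winning.
\end{lemma}

\begin{proof}
We may assume that each gate other than an input has two arguments. Take fresh names $G^0,G^1$ for each gate $G$. If $F=G\circ H$, add $G^e\sqcap H^{e'}\isa F^{e\circ e'}$ for all bits $e,e'$. If $G$ outputs the signal or flag $X$, add $G^1\isa X$. Let $Q_i$ be the $i$th input and let $N_{d,i}$ be the gate giving bit $i$ of successor $d$. With fresh names $M^e_{d,i}$, add
\[
N^e_{d,i}\isa\forall R.M^e_{d,i},\qquad M^e_{d,i}\sqcap D_d\isa Q^e_i .
\]
Add $\nm{Start}\isa Q_i^e$ whenever bit $i$ of the initial state is $e$. Finally, add
\begin{gather*}
\nm{Acc}\isa\nm{Win},\qquad \nm{Test}\sqcap V\isa\nm{Win},\qquad \nm{Or}\sqcap\exists R.\nm{Win}\isa\nm{Win},\\
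\nm{And}\sqcap\exists R.(D_0\sqcap\nm{Win})\sqcap\exists R.(D_1\sqcap\nm{Win})\isa\nm{Win},\qquad \nm{Start}\sqcap\nm{Win}\isa\bot .
\end{gather*}

Suppose that a model has an element $x_\varepsilon$ in $\nm{Start}$. Using (D1), choose $x_{ud}$ to be an $R_\gamma$-successor of $x_u$ in $D_d$, where $\gamma$ is the command at $u$. This is possible because, by induction, $x_u$ belongs to $G^e$ whenever gate $G$ has value $e$ at $u$, and so satisfies $\gamma$ and the flags at $u$. By (D1) and induction on the winning set, $x_u$ is in $\nm{Win}$ whenever $u$ is winning. So the root is not winning.

Conversely, suppose that the root is not winning, and take the model given by (D2). Let $G^e$ hold at the nodes where $G$ has value $e$, and let $M^e_{d,i}$ hold at the children of the nodes in $N^e_{d,i}$. Interpret the flags and $\nm{Win}$ as intended, and let $\nm{Start}$ hold only at the root. All axioms are satisfied.
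\end{proof}

\begin{theorem}\label{thm:encode}
Let $A$ be a memory machine that uses $O(\log n)$ tape cells. For each of \dl{ALC}, \dl{SH} and \dl{SHI} there are functions $m(n),b(n)$ and an algorithm running in time $n^{O(1)}$ that maps each parameter word $y=(n,m(n),b(n),z)$ to a Horn TBox $\cT_y$ of that logic. The instance $(\nm{Start},\cT_y)$ has size $n$, and it is unsatisfiable iff $A$ accepts $y$. The capacity $mb$ is
\[
n-O(\log n)\ \text{ for \dl{ALC}},\qquad \tfrac12n\log n-O(n\log\log n)\ \text{ for \dl{SH}},\qquad \Omega(n^2)\ \text{ for \dl{SHI}}.
\]
\end{theorem}

\begin{proof}
The state of the controller holds the tape, head position and state of $A$, with the head marked in its cell, and a fixed number of counters of $O(\log n)$ bits. The successor configurations, the counter updates and comparisons with the arguments $j,v$ can all be computed with $O(\log n)$ gates.

One step of $A$ is carried out in a \emph{round} of controller steps. Before the last step of a round, the configuration is kept, the two successor states are equal, and $\nm{Or}$ is raised. At the last step, the successor states hold the successor configurations. The flag is then $\nm{Or}$ for existential and write states, $\nm{And}$ for universal states, and $\nm{Acc}$ for accepting states. None of these three is raised for rejecting and test states. After a halting state the controller repeats the same round for ever.

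In each case below we give a device and the commands of a round. They update the memory as $A$ prescribes. For a test state, $\nm{Test}$ is raised at one step of the round, at which the command sequence is in $L$ iff the test succeeds. Hence the first node of a round is winning iff its configuration is accepting, and Lemma~\ref{lem:control} applies. We make the size exactly $n$ by adding an axiom $B\isa\forall R.\cdots\forall R.B$ with $B$ fresh.

\medskip\noindent\textsc{Case 1: \dl{ALC}.}
Let $b=1$. The commands are $\{\nm{Go}\}$, $\{\nm{Go},\nm{One}\}$ and $\{\nm{Go},\nm{Copy}\}$, and the axioms are
\[
\nm{Go}\isa\exists R.D_0\sqcap\exists R.D_1,\qquad \nm{One}\isa W,\qquad \nm{Copy}\sqcap V\isa W,\qquad W\isa\underbrace{\forall R.\cdots\forall R.}_{m}V .
\]
The last axiom acts as a delay line. For a command sequence $\gamma_0\dots\gamma_h$, put $v_i=0$ for $i<m$ and $v_i=o_{i-m}$ otherwise. Put $o_i=1$ if $\nm{One}\in\gamma_i$, or if $\nm{Copy}\in\gamma_i$ and $v_i=1$; otherwise put $o_i=0$. The sequence is in $L$ iff $v_h=1$.

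Take $R_\gamma=R^\I$. Along a path as in (D1), induction shows that $o_i=1$ implies $x_i\in W^\I$ and that $v_i=1$ implies $x_i\in V^\I$. For (D2), interpret $W$ and $V$ by the bits $o$ and $v$.

A round has $m$ steps. At its $j$th step, the bit $v$ is the old content of cell $j$ and the bit $o$ is its new content. The controller raises $\nm{Copy}$, unless $A$ is writing cell $j$, in which case it raises $\nm{One}$ iff the new value is $1$. It raises $\nm{Test}$ if $A$ is testing cell $j$. The size before padding is $m+O(\log n)$, so we can take $m=n-O(\log n)$.

\medskip\noindent\textsc{Case 2: \dl{SH}.}
Let $p\geq2$, let $r=2^b-1$, and let $\ell$ be a multiple of $p$. There are $\ell$ \emph{slots} $0,\dots,\ell-1$, and the \emph{class} of slot $j$ is $j\bmod p$. Subscripts that denote classes are read modulo $p$. For each class $c$ and each $1\leq i\leq r$ there is a transitive role $T_{c,i}\isa S_c$. The \emph{command roles} are $E_{c,i}$ and $G_c$, all sub-roles of $R$. Each $G_c$ is below all the transitive roles. Each $E_{c,i}$ is below all of them except $T_{c,i}$.

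This hierarchy needs only $O(pr)$ axioms. List the transitive roles as $T_1,\dots,T_s$. Add auxiliary roles with $F_k\isa T_k$, $F_k\isa F_{k-1}$, $F'_k\isa T_k$ and $F'_k\isa F'_{k+1}$, omitting axioms whose subscripts are out of range. A role below $F_{k-1}$ and $F'_{k+1}$ is then below all the transitive roles except $T_k$, and a role below $F_s$ is below all of them.

Define $B_{\ell-1}=\forall S_{p-1}.V$, and $B_j=\forall S_j.\forall G_j.B_{j+1}$ for $j<\ell-1$. The concept axioms are
\[
\nm{Go}_X\isa\exists X.D_0\sqcap\exists X.D_1,\qquad \nm{One}\isa\forall R.W,\qquad \nm{Copy}\sqcap V\isa\forall R.W,\qquad W\isa B_0,
\]
where $X$ ranges over the command roles. A command consists of one signal $\nm{Go}_X$, and we call $X$ its role. If $X=G_{p-1}$, it may also contain $\nm{One}$ or $\nm{Copy}$.

For a command sequence, define the following by induction on positions. Nothing fires at position $0$.
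\begin{itemize}
\item Slot $j$, of class $c$, is \emph{live} at $h$ if it fires at some $h'<h$ and, for some $i$, none of $\gamma_{h'},\dots,\gamma_{h-1}$ has role $E_{c,i}$.
\item Slot $j+1$ \emph{fires} at $h+1$ if slot $j$ is live at $h$ and $\gamma_h$ has role $G_j$.
\item Slot $0$ \emph{fires} at $h+1$ if $\nm{One}\in\gamma_h$, or if $\nm{Copy}\in\gamma_h$ and slot $\ell-1$ is live at $h$.
\end{itemize}
The sequence is in $L$ iff slot $\ell-1$ is live at its last position.

For (D1), let $R_\gamma$ be the interpretation of the role of $\gamma$. We claim that $B_j$ holds wherever slot $j$ fires, and that the argument of its outer quantifier holds wherever slot $j$ is live. This follows by induction along the path, because a non-empty stretch without $E_{c,i}$ connects its ends by $T_{c,i}$, and hence by $S_c$.

For (D2), put both edges leaving a node into the role of its command, and take the least extension satisfying the role axioms. Then $S_c$ connects a node to a proper descendant exactly if, for some $i$, no edge between them has role $E_{c,i}$. Let $W$ hold where slot $0$ fires and $V$ where slot $\ell-1$ is live. By downward induction on $j$, the concept $B_j$ holds wherever slot $j$ fires. So all axioms are satisfied.

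To see how this stores numbers, give each slot a \emph{content}, which is a subset of $\{1,\dots,r\}$ and is initially empty. Firing makes the content full, and $E_{c,i}$ removes $i$ from all slots of class $c$. Directly after an $E$-command, a slot is live iff its content is non-empty. We represent the value $v$ by the content $\{1,\dots,v\}$. Let $\nm{move}_c$ be the command sequence with roles
\[
E_{c+1,1},\,G_c,\,E_{c,1},\quad E_{c+1,2},\,G_c,\,E_{c,2},\quad\dots,\quad E_{c+1,r},\,G_c,\,E_{c,r}.
\]
Suppose that slot $j$, of class $c$, holds $v$. At the $i$th command $G_c$ its content is $\{i,\dots,v\}$, so it is live iff $i\leq v$. If $v\geq1$, slot $j+1$ therefore fires for the last time after the $v$th command $G_c$, and then loses exactly $v+1,\dots,r$. If $v=0$, it never fires and loses everything. In both cases it ends up holding $v$, while slot $j$ ends up empty. Other classes are unaffected.

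During $\nm{move}_{p-1}$, raising $\nm{Copy}$ at every command $G_{p-1}$ transfers the value of slot $\ell-1$ to slot $0$ in the same way. Raising $\nm{One}$ at just the first $v$ of these commands puts the value $v$ into slot $0$ instead. Moreover, the sequence up to the $v$th of these commands is in $L$ iff slot $\ell-1$ held at least $v$.

A \emph{shift} is the sequence $\nm{move}_{p-1},\nm{move}_{p-2},\dots,\nm{move}_0$. The slots of class $0$ are empty before and after it. The other $m=\ell(p-1)/p$ slots form a queue, which advances by one place. A round consists of $m$ shifts. The $j$th shift finds cell $j$ at the front of the queue, and copies, overwrites or tests it as just described.

The controller needs $O(pr+\log n)$ gates, including a decoder for the signals $\nm{Go}_X$. So the size before padding is $2\ell+O(pr+\log n)$. Take $p=\lceil\log n\rceil$ and $b=\lfloor\log n-2\log\log n\rfloor$. Then $pr=O(n/\log n)$, and we can take $\ell=n/2-O(n/\log n)$. This gives $mb=\frac12n\log n-O(n\log\log n)$.

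\medskip\noindent\textsc{Case 3: \dl{SHI}.}
Let $b=1$, let $r$ be a power of two, and arrange the memory as an $r\times r$ matrix. For $1\leq i\leq r$ take a transitive role $T_i\isa S$. Take a role $E_i$ that is below $R$ and below every $T_{i'}$ with $i'\neq i$; as in Case~2, this needs $O(r)$ axioms. For all $i,j\leq r$, add
\begin{gather*}
\nm{Rd}_i\isa\nm{Rd},\qquad \nm{Rd}_i\isa T_i,\qquad \nm{Wr}_i\isa\nm{Wr},\qquad \nm{Wr}_i\isa T_i^-,\\
\nm{Row}_i\isa\exists E_i.D_0\sqcap\exists E_i.D_1\sqcap\exists\nm{Rd}_i.\top\sqcap\forall R.\exists\nm{Wr}_i.\top,\\
\nm{Keep}_j\sqcap\exists\nm{Rd}.Z_j\isa U_j,\qquad \nm{Col}_j\sqcap\nm{One}\isa U_j,\\
U_j\isa\forall R.\forall\nm{Wr}.\forall S.Z_j,\qquad \nm{Col}_j\sqcap\exists\nm{Rd}.Z_j\isa V .
\end{gather*}
Each axiom mentions only one of $i,j$, so the total size is $O(r)$. A command addressing entry $(i,j)$ contains $\nm{Row}_i$, $\nm{Col}_j$ and all $\nm{Keep}_{j'}$ with $j'\neq j$. In addition it contains $\nm{Keep}_j$ to leave the entry unchanged, $\nm{One}$ to set it to $1$, or neither to set it to $0$. A sequence is in $L$ iff, starting from the zero matrix, the entry addressed by its last command is $1$ before that command is executed.

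For (D1), let $R_\gamma=E_i^\I$, where $i$ is the row of $\gamma$. We show the following invariant: if entry $(i,j)$ is $1$ before $\gamma_h$, then $x_h$ has a $T_i$-predecessor in $\forall S.Z_j$. Let $\gamma_h$ have row $i$. For other rows $i'$ the invariant is preserved, because $E_i\isas T_{i'}$ and $T_{i'}$ is transitive. If entry $(i,j)$ is $1$, the invariant puts every $\nm{Rd}_i$-successor of $x_h$ into $Z_j$, so $x_h$ is in $\exists\nm{Rd}.Z_j$. This gives $V$ when required. It also shows that $x_h$ is in $U_j$ whenever the new entry $(i,j)$ is $1$. In that case any $\nm{Wr}_i$-successor of $x_{h+1}$ is in $\forall S.Z_j$, and it is a $T_i$-predecessor of $x_{h+1}$.

For (D2), consider each tree node $x$, with row $i$ say. Put its two outgoing edges into $E_i$. Give it a new $\nm{Rd}_i$-successor, its \emph{reader}. Give each of its two children a new $\nm{Wr}_i$-successor, and call these the \emph{writers created by $x$}. Take the least extension satisfying the role axioms. Let $U_j$ hold at $x$ iff entry $(i,j)$ is $1$ after the command at $x$. Let $Z_j$ consist of the $S$-successors of the writers created by nodes in $U_j$.

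A path in a transitive role from a writer created by $x$ must use $T_i$. It enters the tree at a child of $x$, moves downwards, and cannot continue down the tree from a node with row $i$. The reader of a node can be entered only by the transitive role of that node's row. So this reader is an $S$-successor of exactly one writer created by the node's nearest proper ancestor with the same row, if there is one, and of no other writer. Hence a node with row $i$ is in $\exists\nm{Rd}.Z_j$ iff entry $(i,j)$ is $1$ before its command. With $V$ interpreted as (D2) prescribes, all axioms hold.

A round is a single command, which addresses the cell being written or tested, and otherwise leaves some fixed entry unchanged. Decoding the address takes $O(r)$ gates. We can therefore take $r=\Omega(n)$ and $m=r^2$.
\end{proof}

\section{APPLICATION TO DESCRIPTION LOGICS}\label{sec:lower}

The lower bounds now follow by diagonalisation.

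\begin{theorem}\label{thm:lower}
Even for Horn TBoxes,
\begin{enumerate}
\item \dl{ALC} with a single role requires time $2^n/n^{O(1)}$;
\item \dl{SH} requires time $2^{\frac12n\log n-O(n\log\log n)}$;
\item \dl{SHI} requires time $2^{\Omega(n^2)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ be the following program. On input $y=(n,m,b,z)$, it interprets $z$ as a program with word length $n^3$ and runs it on $y$. It uses a clock so that it halts within $2^{mb}$ steps. It rejects if $z$ rejects within this time, and accepts in all other cases. For large $n$ and the capacities of Theorem~\ref{thm:encode}, the clock allows at least $2^{mb}/n$ steps of $z$.

Let $A$ be the machine for $U$ given by Theorem~\ref{thm:sim}, and apply Theorem~\ref{thm:encode} to $A$ and the logic in question. All constants are now fixed.

Let $M$ decide satisfiability. Let $z$ be the program that, on input $y$, builds $(\nm{Start},\cT_y)$, runs $M$ on it, and rejects iff $M$ answers ``unsatisfiable''. For large $n$, the tuple $y=(n,m(n),b(n),z)$ is a parameter word, and
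\[
(\nm{Start},\cT_y)\text{ is unsatisfiable}\iff U\text{ accepts }y .
\]
If $z$ finished in time, then $U$ would accept iff $M$ answered ``satisfiable'', and $M$ would be wrong. So $z$ does not finish in time. Hence $U$ accepts, the instance is unsatisfiable, and $M$ takes at least $2^{mb}/n-n^{O(1)}$ steps on it.
\end{proof}

Theorems~\ref{thm:alc}, \ref{thm:pdl}, \ref{thm:shiq} and~\ref{thm:lower} prove the table of Section~1. The first lower bound also holds for PDL formulae without a TBox. Our \dl{ALC} TBoxes have $O(\log n)$ axioms, so placing their conjunction under $\forall R^*$ adds only $O(\log n)$ symbols.

One might suspect that the three classes are an artefact of counting each name as one symbol. They are not.

\begin{corollary}
Let names be numbered in binary, and let $\hat n$ be the length of an instance in bits. The optimal running time is $2^{\Theta(\hat n)}$ from \dl{ALC} to \dl{ALCHIQ} or \dl{SIQ}, and $2^{\Theta(\hat n\log\hat n)}$ from \dl{SH} to \dl{SHQ}. For \dl{SHI} it is at least $2^{\Omega(\hat n^2/\log^2\hat n)}$. In particular, satisfiability in \dl{SH} is not in $\mathrm{DTIME}(2^{O(\hat n)})$.
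\end{corollary}

\begin{proof}
The upper bounds carry over because $n\leq\hat n$. The hard \dl{ALC} instances have $O(n)$ bits, and the hard \dl{SHI} instances have $O(n\log n)$ bits. For \dl{SH}, use Case~2 with $p=2$ and $b=\lfloor\frac12\log n\rfloor$. The axiom $W\isa B_0$ and the padding then use a fixed number of names, and the rest has size $O(\sqrt n)$. So $\hat n=O(n)$, while $mb=\Omega(n\log n)$.
\end{proof}

Many reasoners remove transitivity in a preprocessing step, introducing a concept for each pair of a box and a transitive sub-role (see, e.g.,~\cite{MSH09}). With names for subconcepts, the result has size $O(n^2)$. This cannot be improved.

\begin{corollary}
Every polynomial-time translation that preserves satisfiability and unsatisfiability has worst-case output size $\Omega(n^2)$ from \dl{SHI} to \dl{ALCHIQ}, $\Omega(n\log n)$ from \dl{SH} to \dl{ALCHIQ}, and $\Omega(n^2/\log n)$ from \dl{SHI} to \dl{SHQ}.
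\end{corollary}

\begin{proof}
Let $g(n)$ be the claimed bound and let $\epsilon>0$ be a small constant. Translate the input. If the output has size at most $\epsilon g(n)$, decide the output by Theorem~\ref{thm:shiq}; otherwise decide the original input. For small enough $\epsilon$, the first case takes less time than Theorem~\ref{thm:lower} requires. So the hard instances for this program fall under the second case.
\end{proof}

\section{LIMITS OF ABSORPTION}

We can now return to the question of Horrocks and Tobies. An \emph{absorption} of $\cT$ is a pair $(\cT_u,\cT_g)$ whose union is equivalent to $\cT$, where the axioms of $\cT_u$ have concept names or their negations on the left. It is \emph{correct} if, in building a tableau, it suffices to apply the axioms of $\cT_u$ at the nodes that contain their left-hand sides. Role axioms are left untouched. We need only one fact, which is Lemma~3.5 of~\cite{HT00} applied to the empty TBox: if every concept axiom of $\cT$ has a concept name on the left, then $(\cT,\emptyset)$ is a correct absorption. Call such a TBox \emph{completely absorbed}.

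\begin{corollary}\label{cor:absorbed}
The bounds of Theorem~\ref{thm:lower} also hold for completely absorbed TBoxes.
\end{corollary}

\begin{proof}
Every concept axiom in Section~\ref{sec:memory} has the form $A\isa D$ or $A\sqcap C\isa D$, with $A$ a name. Replace the latter by $A\isa\neg C\sqcup D$. This adds one symbol per axiom, which changes only the hidden constants in Theorem~\ref{thm:encode}.
\end{proof}

Thus absorbing every axiom does not reduce the worst-case cost of \dl{ALC} by more than a polynomial factor. There remains the hope of a procedure that does about as well as any other on each individual input. The next theorem rules this out. It is an effective speed-up theorem of a kind familiar from complexity theory~\cite{Sto74,Mes99}; the new point is that the gap is essentially the whole cost of reasoning.

An \emph{absorption procedure} maps each TBox to a correct absorption in polynomial time. Fix a \emph{back end} that decides satisfiability given a concept and a correct absorption. We assume only that it answers in polynomial time when the concept is a name $A$ and $A\isa\bot$ is in $\cT_u$. We regard an absorption procedure followed by the back end as one program.

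\begin{theorem}
Let the logic be \dl{ALC}, \dl{SH} or \dl{SHI}. For every absorption procedure $F$ there are an absorption procedure $F'$ and, for all large $n$, an instance $(\nm{Start},\cT_n)$ of size $n$, with the following properties. The procedures agree on all TBoxes other than the $\cT_n$. With $F'$, the instance is decided in polynomial time. With $F$, it takes at least the time stated in Theorem~\ref{thm:lower}.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:absorbed} to $F$ followed by the back end. This gives completely absorbed TBoxes $\cT_n$, computable in polynomial time, each of which entails $\nm{Start}\isa\bot$. Let $F'$ check whether its input is the TBox $\cT_n$ of the corresponding size. If so, it returns $(\cT_n\cup\{\nm{Start}\isa\bot\},\emptyset)$, which is a correct absorption of $\cT_n$. Otherwise it behaves like $F$.
\end{proof}

The hard instances are artificial, and nothing here detracts from the success of absorption on realistic terminologies. What the theorem shows is that an optimality criterion cannot be both attainable in polynomial time and a guarantee of near-best running time on all inputs.

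Some questions remain open. We have not determined the base of the exponential for \dl{ALCHI} or in the presence of number restrictions on the first level, nor the constant in the exponent for \dl{SHI}. Our upper bounds do not cover nominals. Finally, the lower bounds concern deterministic programs; extending them to randomised ones would separate \textsc{ExpTime} from BPP.

\end{document}
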